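\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\title{Positive self-dual 4-manifolds with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proofend}{\hfill$\square$}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We determine, up to diffeomorphism, all closed oriented 4-manifolds which carry a self-dual metric of positive scalar curvature with a non-zero Killing field.
They are the orientable compact quotients of the cylinder $S^3\times\mathbf R$, and the connected sums of copies of $\mathbf{CP}^2$ and of products of a circle with lens spaces.
Nothing is assumed about the fundamental group or the isotropy subgroups.
In particular, every such manifold is a manifold of positive isotropic curvature with copies of $\mathbf{CP}^2$ added. For non-zero signature, the same holds under half-positive isotropic curvature and for circle actions that need not preserve the metric.
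\end{abstract}

\maketitle
\section{Introduction}
It is an open problem to decide which closed 4-manifolds carry self-dual metrics of positive scalar curvature.
Answers are known in two opposite situations:

\begin{itemize}
\item
If the manifold is simply connected, then it is homeomorphic to $n\mathbf{CP}^2$, by an argument of C.\,LeBrun \cite{LB86}. Explicit metrics on $n\mathbf{CP}^2$ were found by LeBrun \cite{LB91} and D.\,Joyce \cite{J95}.

\item
If the signature is zero, then the metric is conformally flat and has positive isotropic curvature. In this case the diffeomorphism types were determined by Chen, Tang and Zhu \cite{CTZ}.
\end{itemize}
The natural guess is that every example is a connected sum of manifolds of these two kinds.
Richard and Seshadri \cite{RS} raised the classification problem for the weaker condition of half-positive isotropic curvature.

In this paper we solve the problem for self-dual manifolds with continuous symmetry.
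We show that a closed oriented 4-manifold has a self-dual metric of positive scalar curvature with a non-zero Killing field if and only if it is diffeomorphic to an isometric quotient of $S^3\times\mathbf R$ or to
\begin{align}\label{list}
(S^1\times L_1)\,\#\cdots\#\,(S^1\times L_b)\,\#\,n\mathbf{CP}^2,\qquad b,n\ge 0,
\end{align}
where each $L_i$ is a lens space or $S^3$.

When the circle action has a fixed point, the curvature is used only through the Bochner formula, which shows that {\em every finite cover} has positive definite intersection form.
We translate this into a condition on the 3-dimensional orbit spaces of the covers.
Apart from a simply connected case, the condition forces all isolated fixed points to have the same sign, and they can then be removed one at a time by splitting off $\mathbf{CP}^2$.
It also forces the remaining orbit space to be a handlebody whose exceptional circles are cores of handles.
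Conversely, every manifold \eqref{list} receives a metric from LeBrun's ansatz over a hyperbolic orbifold.

Let us compare this with earlier work.
LeBrun \cite{LB93} studied self-dual manifolds with {\em semi-free} isometric circle actions, and A.\,Fujiki \cite{F00} classified those with a {\em two-torus} action and non-zero Euler characteristic.
They determine the metrics, whereas we determine only the smooth manifolds. On the other hand we allow arbitrary circle actions, and the summands $S^1\times L_i$ with $L_i\neq S^3$ occur under neither of their hypotheses when there is a fixed point.
The description of orbit spaces and the cutting along discs are due to R.\,Fintushel \cite{Fi77,Fi78}; see also \cite{Ba} for their use without simple connectivity.
The doubling argument in Lemma \ref{lemma-hb} is that of Long and Niblo \cite{LN}.
The ansatz over hyperbolic manifolds, and its scalar curvature, were studied in \cite{LB93,Kim}.

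We do not solve the classification problem in the absence of a circle action.
For metrics of half-positive isotropic curvature that are not self-dual, we also leave open the case of actions without fixed points.

{\bf Notations.}
All 4-manifolds are smooth, closed, connected and oriented, and all circle actions are smooth and effective.
We write $\tau=b_+-b_-$ for the signature, $\chi$ for the Euler characteristic, and $0\mathbf{CP}^2=S^4$.
A metric is self-dual if $W_-=0$. It is {\em half-PIC} if $s/6-W_-$ is positive definite on $\Lambda^-$, where $s$ is the scalar curvature.
Thus a self-dual metric with $s>0$ is half-PIC.
For coprime $p\geq 1$ and $q$, $L(p,q)$ is the quotient of $S^3\subset\mathbf C^2$ by $(z,w)\mapsto(\zeta z,\zeta^qw)$, $\zeta^p=1$.

\section{Classification of the underlying 4-manifolds}
We begin with the local structure of a $U(1)$-action on a 4-manifold $M$, which follows from the slice theorem \cite{Fi77,Fi78}.
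The orbit space $Y=M/U(1)$ is a compact orientable 3-manifold, and $\partial Y$ is the image of the fixed surfaces.
Near an isolated fixed point the action is $(z,w)\mapsto(t^az,t^{a'}w)$ with coprime weights $a,a'\ge1$.
The point is called positive if these complex coordinates give the orientation of $M$, and negative otherwise.
We denote the numbers of positive and negative points by $k_+$ and $k_-$.

The orbits with isotropy subgroup $\mathbf Z_p$, $p\ge2$, form curves in the interior of $Y$.
Such a curve is either a circle, or an open arc joining two different isolated fixed points.
In the second case the closure of its inverse image is an invariant 2-sphere.
Let $\Lambda_1,\cdots,\Lambda_r$ be the circles and $\Lambda$ their union. Let $p_j$ be the order of the isotropy along $\Lambda_j$, and $\mu_j$ a meridian of $\Lambda_j$.
We write $\mathscr Y$ for the orbifold with underlying space $Y$ and local group $\mathbf Z_{p_j}$ along $\Lambda_j$.

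Suppose for a moment that there is no isolated fixed point.
Then the complement $P$ of an invariant tubular neighborhood of the fixed surfaces is an orbifold principal $U(1)$-bundle over $\mathscr Y$.
We recover $M$ by attaching to $P$ the disc bundle associated to $\partial P$, and we call $M$ the {\em closure} of $P$.
For example, the closure of the trivial bundle over a 3-ball is $S^4$.

Next consider the orbifold $T_p:=(D^2/\mathbf Z_p)\times S^1$.
A bundle over $T_p$ is a $\mathbf Z_p$-equivariant bundle over $D^2\times S^1$, so it is determined by the character of $\mathbf Z_p$ over the core.
Its total space is a manifold exactly when this character is $\zeta\mapsto\zeta^q$ with $q$ prime to $p$.
We denote this bundle by $P(p,q)$. Its closure is
\begin{align}\label{lens}
S^1\times\big((D^2\times S^1)\cup(S^1\times D^2)\big)/\mathbf Z_p=S^1\times L(p,q).
\end{align}

We will use the following known results, all of which rely on the geometrization of 3-manifolds \cite{MT}.

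\begin{prop}\label{prop-known}
(i) A simply connected 4-manifold with a circle action is diffeomorphic to a connected sum of copies of $S^4$, $\mathbf{CP}^2$, $\overline{\mathbf{CP}}{}^2$ and $S^2\times S^2$ {\em \cite{Fi78,Pao,Yo}}.
(ii) The fundamental group of a compact 3-manifold is residually finite {\em \cite{He}}.
(iii) A compact orientable 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold {\em \cite{BLP}}.
(iv) The quotient of a handlebody by a smooth orientation-preserving action of a finite group is obtained from finitely many orbifolds $B^3/H$, $H\subset SO(3)$ finite, by attaching handles $(D^2/\mathbf Z_p)\times[0,1]$, $p\geq 1$, along their ends {\em \cite{MMZ}}.
\end{prop}

The invariants of $M$ can be read off from the orbit space as follows.

\begin{prop}\label{prop-basic}
Suppose that the action has a fixed point.

\noindent
(i) We have $\pi_1(M)\simeq\pi_1(Y\backslash\Lambda)/\langle\!\langle\mu_1^{p_1},\cdots,\mu_r^{p_r}\rangle\!\rangle$.
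Up to conjugacy, $\mu_j$ and an orbit over $\Lambda_j$ generate the same subgroup of $\pi_1(M)$.

\noindent
(ii) The group $\pi_1(M)$ is residually finite.

\noindent
(iii) The action lifts to every finite cover, and the fixed set of the lift is the full inverse image of the fixed set.

\noindent
(iv) If $\partial Y\neq\emptyset$, then $b_-(M)=b_2(Y)+k_-$. If $\partial Y=\emptyset$, then $b_-(M)=b_1(Y)+k_--1$ and $k_-\ge1$.
\end{prop}

\noindent Proof.
Let $M^\circ\to Y^\circ$ be the principal bundle formed by the free orbits.
A free orbit is null-homotopic in $M$, since it can be moved to a fixed point.
The complement of $M^\circ$ consists of surfaces and points. Hence $\pi_1(M)$ is the quotient of $\pi_1(M^\circ)$ by the meridians of these surfaces.
The meridian of a fixed surface is a free orbit.
The meridian of a surface with isotropy $\mathbf Z_p$ projects to the $p$-th power of the meridian of the corresponding curve in $Y$.
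So $\pi_1(M)$ is the quotient of $\pi_1(Y^\circ)$ by these powers.

At an isolated fixed point with weights $a,a'\geq2$, the meridians of the two arcs agree up to conjugation and inversion, and both their $a$-th and $a'$-th powers are killed.
As $a$ and $a'$ are coprime, these meridians are killed.
If only one arc ends at the point, its meridian is already trivial in $Y^\circ$.
This gives the presentation in (i).
The inverse image of a small ball centered on $\Lambda_j$ retracts to the central orbit, and its fundamental group is generated by a free orbit and a lift of $\mu_j$. This gives the second assertion of (i).

For (ii), replace each $p_j$ by the order of $\mu_j$ in $\pi_1(M)$.
The resulting orbifold still has fundamental group $\pi_1(M)$, and now its local groups inject.
So its universal cover is a manifold, and it contains no bad 2-suborbifold.
Thus (ii) follows from Prop.\,\ref{prop-known} (ii) and (iii).

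For (iii), the flow of the action lifts to the cover.
The lifted flow fixes every point over a fixed point.
Its time-$2\pi$ map is therefore a deck transformation with a fixed point, and so it is the identity.

For (iv), first note that $b_1(M)=b_1(Y)$ by (i).
The fixed point formulas for the Euler characteristic and the signature \cite{AH} give
\begin{align}\label{fpf}
\chi(M)=\chi(\partial Y)+k_++k_-,\qquad \tau(M)=k_+-k_-.
\end{align}
Since $\chi(M)-\tau(M)=2(1-b_1(M)+b_-(M))$, we obtain
$$
b_-(M)=\tfrac12\chi(\partial Y)+k_--1+b_1(Y).
$$
If $\partial Y\neq\emptyset$, then $\frac12\chi(\partial Y)=\chi(Y)=1-b_1(Y)+b_2(Y)$, which gives the first formula.
If $\partial Y=\emptyset$, we get the second one.
In that case the localization formula \cite{AB} for the constant function 1 reads $\sum\pm1/(aa')=0$, where the sum runs over the fixed points with their signs.
The sum is not empty, so there is a negative point.
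\proofend

\vspace{2mm}
The next definition isolates the only consequence of the curvature condition that we need.

\begin{definition}
{\em
A 4-manifold $M$ is {\em totally definite} if $b_-(M')=0$ for every finite cover $M'$ of $M$.
}
\end{definition}
\noindent
On $\Lambda^-$ the Hodge Laplacian is $\nabla^*\nabla+2(s/6-W_-)$. Hence a manifold with a half-PIC metric is totally definite (cf.\,\cite{LB86,RS}).
Also, a connected summand $M_1$ of a totally definite manifold $M$ is totally definite, because every finite cover of $M_1$ is a connected summand of a finite cover of $M$.

\begin{lemma}\label{lemma-closed}
Let $M$ be totally definite. Suppose that the action has a fixed point and that $\partial Y=\emptyset$.
Then $M$ is diffeomorphic to $n\mathbf{CP}^2$.
\end{lemma}

\noindent Proof.
By Prop.\,\ref{prop-basic} (iii) and (iv), every finite cover of $M$, including $M$ itself, has exactly one negative fixed point.
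But a cover of degree $d$ has $d$ times as many as $M$.
So $\pi_1(M)$ has no proper subgroup of finite index, and it is trivial by Prop.\,\ref{prop-basic} (ii).
The claim now follows from Prop.\,\ref{prop-known} (i) and $b_-(M)=0$.
\proofend

\vspace{2mm}
From now on we consider the case $\partial Y\neq\emptyset$, in which $M$ can be cut in the following way.
Let $(D,\partial D)\subset(Y,\partial Y)$ be a properly embedded disc whose interior consists of free orbits, and which is a product in a collar of $\partial Y$.
Its inverse image is
\begin{align}\label{cut}
(D\times U(1))\cup(\partial D\times D^2)=S^3,
\end{align}
on which $U(1)$ rotates one coordinate of $\mathbf C^2$.
We cut $M$ along this sphere and fill in two 4-balls with the linear action.
On the orbit space, this amounts to cutting along $D$.
If $D$ separates $Y$, we have written $M$ as an equivariant connected sum.
If it does not, $M$ is the connected sum of the new manifold and $S^1\times S^3$.

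\begin{prop}\label{prop-nuts}
Let $M$ be totally definite and $\partial Y\neq\emptyset$.
Then $M$ is diffeomorphic to $M_0\#k_+\mathbf{CP}^2$, where $M_0$ is totally definite and has a circle action with a fixed surface and no isolated fixed point.
\end{prop}

\noindent Proof.
By Prop.\,\ref{prop-basic} (iv), all isolated fixed points are positive.
It suffices to split off one $\mathbf{CP}^2$ equivariantly in such a way that the number of isolated fixed points drops by one and a fixed surface remains.
The other summand is again totally definite, so we can then repeat the argument.

Suppose first that some isolated fixed point has a weight greater than one.
Let $a$ be the largest weight at any isolated fixed point, and let $S$ be an invariant sphere with isotropy $\mathbf Z_a$.
Write the weights at its two poles as $(a,a')$ and $(a,a'')$.
By maximality and coprimality, $a'<a$ and $a''<a$.

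Orient $S$ so that its tangent weight is $a$ at the first pole, and hence $-a$ at the second.
Give its normal bundle the complementary orientation.
Since both poles are positive, the normal weights are $a'$ and $-a''$ respectively.
Therefore, by localization on $S$,
\begin{align}
S\cdot S=\frac{a'}{a}+\frac{-a''}{-a}=\frac{a'+a''}{a}.
\end{align}
This is an integer strictly between 0 and 2, so $S\cdot S=1$.
An equivariant line bundle over $S$ is determined by its weights at the poles.
So an invariant tubular neighborhood of $S$ is equivariantly the complement of a ball in $\mathbf{CP}^2$ with a linear action, and its boundary is the 3-sphere with weights $a',a''$.
We replace this neighborhood by the 4-ball with the same linear action.
This splits off $\mathbf{CP}^2$ and replaces two isolated fixed points by one, without touching the fixed surfaces.

Suppose next that all isolated fixed points have weights $(1,1)$.
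Join one of them to $\partial Y$ by an arc of free orbits, and cut along the disc which is the frontier of a regular neighborhood of this arc.
The summand cut off has a 3-ball as its orbit space, with one isolated fixed point and no exceptional orbit.
It is the union of a 4-ball and the disc bundle over the fixed sphere, glued along the Hopf fibration.
Since $b_-=0$, it is $\mathbf{CP}^2$.
\proofend

\vspace{2mm}
To identify $M_0$ we need a lemma on 3-manifolds.

\begin{lemma}\label{lemma-hb}
Let $N$ be a compact connected orientable 3-manifold with non-empty boundary.
If $b_2(N')=0$ for every finite connected cover $N'$ of $N$, then $N$ is a handlebody.
\end{lemma}

\noindent Proof.
The hypothesis implies that every such $N'$ has connected boundary.
Put $G=\pi_1(N)$, and let $H$ be the image of $\pi_1(\partial N)$ in $G$. We first show that $H=G$.

The double of $N$ has fundamental group $G*_HG$.
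For $x\in G$, write $x$ and $\bar x$ for its images in the two factors.
Suppose $g\in G\backslash H$. Then $g\neq\bar g$.
By Prop.\,\ref{prop-known} (ii), there is a homomorphism $\phi$ from $G*_HG$ to a finite group with $\phi(g)\neq\phi(\bar g)$.
The subgroup $\{x\in G\,|\,\phi(x)=\phi(\bar x)\}$ has finite index and contains $H$, but it does not contain $g$.
The corresponding cover of $N$ has degree at least two, while one of its boundary components maps to $\partial N$ with degree one.
So its boundary is disconnected, which is a contradiction.

We now use induction on the genus of $\partial N$.
If the genus is zero, then $N$ is simply connected, and it is a ball by the Poincar\'e conjecture.
Otherwise $H_1(\partial N)\to H_1(N)$ has a non-zero kernel, so the surjection $\pi_1(\partial N)\to G$ is not injective.
By the loop theorem there is a disc in $N$ whose boundary is essential in $\partial N$.

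Let $N_1$ be a component of the result of cutting along this disc.
Then $\pi_1(N_1)$ is a free factor of $G$.
So any finite cover of $N_1$ extends to a finite cover of $N$, which is obtained from it by attaching other pieces along discs.
The second homology of the former cover therefore injects into that of the latter, and $N_1$ satisfies the hypothesis of the lemma.
Its boundary is connected and has smaller genus, so $N_1$ is a handlebody.
Hence $N$ is a handlebody.
\proofend

\begin{prop}\label{prop-M0}
Let $M_0$ be totally definite, with a circle action which has a fixed surface and no isolated fixed point.
Then $M_0$ is diffeomorphic to $S^4$ or to a connected sum of manifolds $S^1\times L(p,q)$.
\end{prop}

\noindent Proof.
We use the notation $Y,\mathscr Y,\mu_j$ for $M_0$.
The elements $\mu_j$ have finite order in the residually finite group $G=\pi_1(M_0)$.
So there is a normal subgroup $G'$ of finite index which meets each $\langle\mu_j\rangle$ trivially.
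Let $M'\to M_0$ be the corresponding cover, $Y'$ its orbit space, and $\Lambda'\subset Y'$ the union of its exceptional circles.

An exceptional orbit of $M'$ covers an exceptional orbit of $M_0$.
By Prop.\,\ref{prop-basic} (i) and the choice of $G'$, it is null-homotopic in $M'$.
Thus all meridians of $\Lambda'$ are trivial in $\pi_1(M')$, and the projection induces $\pi_1(M')\simeq\pi_1(Y')$.
In particular, every finite cover $Y''$ of $Y'$ is the orbit space of a finite cover of $M'$.
Hence $b_2(Y'')=0$ by Prop.\,\ref{prop-basic} (iv), and $Y'$ is a handlebody by Lemma \ref{lemma-hb}.

Next we show $\Lambda'=\emptyset$.
Suppose that $\Lambda'$ has a component with isotropy $\mathbf Z_p$, $p\geq 2$.
Since $H^2(Y';\mathbf Z_p)=0$, the map
$$
H^1(Y'\backslash\Lambda';\mathbf Z_p)\longrightarrow H^2(Y',Y'\backslash\Lambda';\mathbf Z_p)
$$
is surjective.
So there is a homomorphism $\pi_1(Y'\backslash\Lambda')\to\mathbf Z_p$ which sends the meridian of this component to $1$ and the other meridians to $0$.
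By Prop.\,\ref{prop-basic} (i) it factors through $\pi_1(M')$. This is impossible, because the meridian is trivial there.

The deck group $Q=G/G'$ commutes with the circle action on $M'$.
So it acts smoothly on $Y'$, preserving the orientation.
It acts freely on $\partial Y'$, since $\partial Y'$ is identified with the fixed set of $M'$.
The stabilizer of an interior point acts freely by translations on the corresponding free orbit, and it is thereby identified with the isotropy subgroup of the image orbit in $M_0$.
Thus $\mathscr Y=Y'/Q$ as orbifolds.

Now apply Prop.\,\ref{prop-known} (iv).
All local groups of $\mathscr Y$ are cyclic, so every singular piece $B^3/H$ has a single axis.
The singular set does not meet the boundary, so a singular handle is attached at each end of this axis.
Therefore the singular balls and singular handles close up into disjoint copies of $T_{p_j}$.
It follows that $\mathscr Y$ is obtained from these copies and some ordinary balls by attaching ordinary 1-handles.

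Cut $M_0$ along the spheres \eqref{cut} lying over the cocores of the ordinary handles.
Each resulting piece is the closure of a bundle over a ball or over some $T_{p_j}$.
So it is $S^4$, or it is $S^1\times L(p_j,q_j)$ by \eqref{lens}.
Hence $M_0$ is the connected sum of these pieces and some copies of $S^1\times S^3=S^1\times L(1,0)$.
\proofend

\vspace{2mm}
We turn to the existence of metrics.

\begin{prop}\label{prop-metric}
Every manifold \eqref{list} carries a self-dual metric of positive scalar curvature which is invariant under a circle action with a fixed surface.
\end{prop}

\noindent Proof.
Write $L_i=L(p_i,q_i)$. We first construct a hyperbolic structure on the orbit space.
Let $\Gamma_i$ be the M\"obius group generated by $\xi\mapsto2\xi$ and $\xi\mapsto e^{2\pi\sqrt{-1}/p_i}\xi$.
Take a round disc about $\xi=1$ which is disjoint from its other $\Gamma_i$-translates, and let $D_i$ be its complement in the Riemann sphere.
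Each $\gamma\neq1$ in $\Gamma_i$ maps the exterior of $D_i$ into $D_i$.

Choose $b$ distinct points on the sphere, with disjoint neighborhoods $U_i$.
Conjugate $\Gamma_i$ by a strong dilation which contracts $D_i$ towards the $i$-th point.
Then $D_i\subset U_i$, and the sum of $\sup_{\xi\notin U_i}|\gamma'(\xi)|$ over $\gamma\in\Gamma_i\backslash\{1\}$ is as small as we wish, where derivatives are taken in the spherical metric.
By Klein's combination theorem, the $\Gamma_i$ generate their free product $\Gamma$.
If $\Omega$ is its domain of discontinuity, then $\mathscr Y=(\mathscr H^3\cup\Omega)/\Gamma$ is the boundary connected sum of the $T_{p_i}$.
(For $b=0$ we take $\Gamma$ trivial.)
By the chain rule, $\sum_{\gamma\in\Gamma}|\gamma'(\xi)|$ is dominated by a convergent geometric series for $\xi\notin\bigcup U_i$. Hence
\begin{align}\label{poincare}
\sum_{\gamma\in\Gamma}e^{-d(o,\gamma o)}<\infty,
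\end{align}
where $d$ is the distance of the hyperbolic metric $h$ and $o\in\mathscr H^3$ is any point.

Choose distinct non-singular interior points $y_1,\cdots,y_n$ of $\mathscr Y$, with lifts $\tilde y_k\in\mathscr H^3$, and put
\begin{align}
u=\sum_{\gamma\in\Gamma}\sech d(\,\cdot\,,\gamma o),\qquad
V=1+\frac12\sum_{k=1}^n\sum_{\gamma\in\Gamma}\big(\coth d(\,\cdot\,,\gamma\tilde y_k)-1\big).
\end{align}
By \eqref{poincare} these define functions on the interior of $\mathscr Y$, and $V$ is harmonic away from the $y_k$.
In half-space coordinates $(x,z)$, $z>0$, we have
$$
\sech d\big((x,z),(x_0,z_0)\big)=\frac{2zz_0}{|x-x_0|^2+z^2+z_0^2},\qquad \coth d=(1-\sech^2d)^{-1/2}.
$$
Therefore near a point of $\Omega$ the function $u/z$ is smooth and positive in the variables $(x,z^2)$, and $V=1+z^2f$ with $f$ smooth in $(x,z^2)$.
The closed 2-form $*dV$ is then also smooth in $(x,z^2)$.
We use these variables as coordinates along $\partial\mathscr Y$.

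The integral of $*dV$ over a small sphere about $y_k$ is $-2\pi$.
The orbifold $\mathscr Y\backslash\{y_1,\cdots,y_n\}$ retracts to these spheres and the $T_{p_i}$, joined by a tree of arcs.
So it carries a principal $U(1)$-bundle which restricts to $P(p_i,q_i)$ over $T_{p_i}$ and has a connection form $\theta$, smooth up to the boundary, with $d\theta=*dV$.
The total space is a manifold. On it we consider
\begin{align}\label{ansatz}
g_0=Vh+V^{-1}\theta^2,\qquad g=u^2g_0.
\end{align}
By \cite{LB91}, $g_0$ is self-dual for one of the two orientations, the metric $z^2g_0$ is scalar-flat in any half-space chart, and $g_0$ extends smoothly when a fixed point is added over each $y_k$.
The projection to $\mathscr H^3$ is smooth at these points, so $g$ extends as well.

Near the boundary write $\theta=d\varphi+\alpha$, where $\alpha$ is smooth in $(x,z^2)$. Then
$$
z^2g_0=V|dx|^2+(dz^2+z^2\theta^2)+f\,(z\,dz)^2-fV^{-1}(z^2\theta)^2,
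$$
which is a smooth metric in the coordinates $x$ and $w=ze^{\sqrt{-1}\varphi}$.
So $g$ extends to the closed manifold $M$ obtained by adding the fixed surface $\{w=0\}$.

On invariant functions we have $\Delta_{g_0}=V^{-1}\Delta_h$, where $\Delta=\operatorname{div}\operatorname{grad}$.
Since $\Delta_hz=-z$ and $z^2g_0$ is scalar-flat, the scalar curvature of $g_0$ is $-6/V$.
Since $(\Delta_h+1)\sech d=-2\sech^3d$, we obtain
\begin{align}
s_g=-\frac{6(\Delta_hu+u)}{Vu^3}=\frac{12}{Vu^3}\sum_{\gamma\in\Gamma}\sech^3d(\,\cdot\,,\gamma o).
\end{align}
Thus $s_g\geq 0$ on $M$, and $s_g>0$ on a dense set.
The first eigenvalue of the conformal Laplacian is therefore positive.
Its eigenfunction is positive and $U(1)$-invariant, and it gives an invariant conformal metric of positive scalar curvature.

Finally we cut $M$ along discs, as in the proofs of Propositions \ref{prop-nuts} and \ref{prop-M0}.
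Each $y_k$ gives a summand $\mathbf{CP}^2$, with the positive orientation because $b_-(M)=0$. Each $T_{p_i}$ gives a summand $S^1\times L_i$.
Hence $M$ is the manifold \eqref{list}.
\proofend

\vspace{2mm}
Combining these results, we obtain the classification.

\begin{thm}\label{thm-main}
Let $M$ be a closed connected oriented smooth 4-manifold.

\noindent
{\em (A)} The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $M$ has a self-dual metric of positive scalar curvature which is invariant under a circle action with a fixed point.
\item[(ii)] $M$ has a half-PIC metric, and it has a circle action with a fixed point, which need not preserve the metric.
\item[(iii)] $M$ is totally definite and has a circle action with a fixed point.
\item[(iv)] $M$ is diffeomorphic to a manifold \eqref{list}, with $b=b_1(M)$ and $n=\tau(M)$.
\end{enumerate}

\noindent
{\em (B)} $M$ has a self-dual metric of positive scalar curvature with a non-zero Killing field if and only if it is diffeomorphic either to a manifold \eqref{list}, or to the quotient of $S^3\times\mathbf R$ by a discrete group of orientation-preserving isometries acting freely.
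\end{thm}

\noindent Proof.
In (A), the implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is the Bochner formula.
The implication (iii)$\Rightarrow$(iv) is Lemma \ref{lemma-closed} if $\partial Y=\emptyset$, and it follows from Propositions \ref{prop-nuts} and \ref{prop-M0} otherwise.
The implication (iv)$\Rightarrow$(i) is Prop.\,\ref{prop-metric}.

For (B), suppose that $M$ has such a metric.
Its isometry group is a compact Lie group of positive dimension, so it contains a circle.
If this circle has a fixed point, we apply (A).
If not, then $\chi(M)=\tau(M)=0$ by \eqref{fpf}.
As $12\pi^2\tau(M)=\int|W_+|^2$, the metric is conformally flat, and since $s>0$ it has positive isotropic curvature.
By \cite{CTZ}, such an oriented manifold is diffeomorphic to $S^4$ or to a connected sum of $m\geq1$ compact isometric quotients of $S^3\times\mathbf R$.
In the latter case $\chi(M)=2-2m$, so $\chi(M)=0$ leaves only $m=1$.

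Conversely, the manifolds \eqref{list} are covered by (A).
A quotient of $S^3\times\mathbf R$ is conformally flat with $s>0$.
An orientation-preserving isometry which exchanges the two ends has the form $(x,t)\mapsto(Ax,c-t)$ with $\det A=-1$, and so it has a fixed point.
Hence the group preserves both ends, and $\partial/\partial t$ descends to a Killing field.
\proofend

\vspace{2mm}
By \eqref{fpf}, the existence of a fixed point in (A) is automatic when $\tau(M)\neq0$ or $\chi(M)\neq0$.
Moreover, the proof of (B) did not use that the circle acts isometrically.
Thus a self-dual 4-manifold of positive scalar curvature with {\em any} smooth circle action is diffeomorphic to $N\#n\mathbf{CP}^2$, where $N$ is $S^4$ or a connected sum of isometric quotients of $S^3\times\mathbf R$. This is the expected form.

Since condition (iii) does not mention a metric, the theorem also applies in two neighboring situations.
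First, on a scalar-flat self-dual manifold every harmonic anti-self-dual 2-form is parallel.
So if such a manifold has a circle action with a fixed point, then either it is diffeomorphic to a manifold \eqref{list}, or a finite cover is a scalar-flat K\"ahler surface with the opposite orientation.
Second, a compact complex surface of class VII has $b_1=1$, $b_+=0$ and $\chi=b_2$, and its finite covers are again of class VII.
So if $b_2>0$ and the surface admits a smooth circle action, holomorphic or not, then it is diffeomorphic to $(S^1\times L(p,q))\#b_2\overline{\mathbf{CP}}{}^2$, that is, to a blown-up Hopf surface.

\end{document}
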